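\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CPb}{\overline{\mathbf{CP}}^{\,2}}
\newcommand{\RP}{\mathbf{RP}^3}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The blowup formula from a dimension count]{The Blowup Formula for Donaldson Invariants\\ from a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In 1994 Fintushel and Stern \cite{FS} showed that the Donaldson invariants of a blowup $\hat X=X\#\CPb$ are obtained from those of $X$ by inserting universal power series built from Weierstrass sigma-functions. We derive their formula here from a single vanishing theorem, proved by counting dimensions, together with the classical lowest coefficients.

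Besides those coefficients, the proof in \cite{FS} rests on three gluing calculations. The first is Ruberman's relation for spheres of square $-2$, which requires gluing along $\RP$ and comparing orientations for two different Stiefel--Whitney classes. The second is a relation for spheres of square $-3$, which requires gluing along another lens space and takes its sign from the $K3$ surface. The third is an equivariant calculation of the cubic term of the $SO(3)$ formula. Brussee \cite{Br} observed that the second relation suffices if both series are known through order four. Alternatively, Ruberman's relation gives a system of Toda equations, which determines the series once the cubic term is known; compare \cite{Cu,EGM} for the higher rank theory. Each of these routes involves gluing along a lens space. The proof below uses none of the three calculations.

To state the formula, let $X$ be a closed, simply connected, homology oriented $4$-manifold with $b^+>1$ odd, as in \cite{FS}. Put $\A(X)=\Sym_*(H_0(X;\R)\oplus H_2(X;\R))$, where the class $x$ of a point has degree $2$ and $H_2$ has degree $1$. For $c\in H_2(X;\Z)$, let $D_c:\A(X)\to\R$ be the Donaldson invariant of the $SO(3)$ bundles with $w_2$ dual to $c$. The $SU(2)$ invariant is $D_0$. We write $\hat D_c$ for the invariants of $\hat X$ and $e$ for the exceptional class. Two identities belong to the construction of the invariants:
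\begin{equation}\label{basic}
D_{c+2a}=(-1)^{a\cdot a}D_c,\qquad \hat D_{c+e}(e\,z)=D_c(z).
\end{equation}
The first is the orientation rule of \cite{Dor}. The second \cite{Ko,MM} is the identity by which $D_c$ is defined outside the stable range; see \cite[\S2]{KM}.

The blowup formula (Theorem~\ref{main}) says that for all $c\in H_2(X;\Z)$ and $z\in\A(X)$,
\[
\hat D_c(\exp(te)\,z)=D_c(B(x,t)\,z),\qquad
\hat D_{c+e}(\exp(te)\,z)=D_c(S(x,t)\,z),
\]
where $B,S\in\Q[x][[t]]$ are the series
\begin{equation}\label{BS}
B(x,t)=e^{-t^2x/6}\,\sigma_3(t),\qquad S(x,t)=e^{-t^2x/6}\,\sigma(t).
\end{equation}
Here $\sigma$ is the sigma-function of the $\wp$-function with invariants
\begin{equation}\label{g}
g_2=4\Bigl(\frac{x^2}{3}-1\Bigr),\qquad g_3=\frac{8x^3-36x}{27},
\end{equation}
and $\sigma_3=\sigma\sqrt{\wp+x/3}$, with $\sigma_3(0)=1$, is the sigma-function belonging to the root $-x/3$ of $4y^3-g_2y-g_3$ \cite{Ak}.

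The idea is to use a sphere $\tau$ of square $-2$ on which $c$ is \emph{odd}, whereas in Ruberman's relation it is even. A neighborhood of such a sphere carries just one instanton of charge less than $1$. It is reducible, and near it the cohomology class corresponding to $\tau^2+x$ is zero. It follows that $\tau^2+x$ and $\tau(\tau^2+x)$ give zero in the Donaldson invariant. Since the answer is zero, there is nothing to glue and no sign to find. In the double blowup these two relations become two differential equations, which yield the existence and the values of both series at once. Gluing enters only through connected sums, in the classical initial conditions of Lemma~\ref{low}, and we include a proof of those.

The passage from a relation for $e_1-e_2$ in $X\#2\CPb$ to a differential equation is Fintushel and Stern's idea. The two relations for odd spheres are known as \emph{consequences} of the blowup formula: they are contained in \cite[Theorem~1]{Br}. Wieczorek \cite{W} obtains relations of this shape for spheres of any negative square by gluing, and takes their coefficients from the blowup formula. What we add is a direct proof of the two relations and the observation that the implication can be reversed. The differential equations of \S3 are autonomous analogues of the ``Okamoto-like'' equations for Painlev\'e III of Bershtein and Shchechkin, and the elimination we perform parallels theirs \cite[\S2.2]{BS}.

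\section{Two relations among Donaldson invariants}

We first recall how the invariants are computed \cite[Chapter~9]{DK}, \cite[\S2]{KM}. An instanton is an anti-self-dual $SO(3)$ connection of finite energy. Its charge $\kappa$ is the Chern--Weil integral for $-\frac14p_1$, and its index is the formal dimension of its moduli space. On $X$, the moduli space $\M_\kappa$ has dimension $8\kappa-3(1+b^+)$. If $\E$ is the universal $\R^3$-bundle, then $\mu(a)=-\frac14p_1(\E)/a$.

For $a$ the class of a surface or a point, a multiple of $\mu(a)$ is represented by a locus $V(a)$ which depends only on the restriction of a connection to a neighborhood of that surface or point, called the support. For a surface, $V(a)$ is the zero set of a generic section of a line bundle. For a point, it is the set where two generic sections of $\E\otimes\C$ are dependent. For a monomial $z$, let $V(z)$ be the intersection of such loci, one for each factor. If $c\not\equiv0\pmod2$, then $D_c(z)$ is the signed count of $\M_\kappa\cap V(z)$, where $\dim\M_\kappa=2\deg z$, and it is zero if there is no such $\kappa$. (We absorb the rational normalizing factors into the count.) The supports are in general position, so a bubble point can release conditions of total codimension at most $4$.

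We use the following standard facts on simply connected manifolds which are closed or have a cylindrical end modelled on $S^3$ or $\RP$ (see \cite[Chapter~4]{DK}, \cite[Chapters~3--5]{DF}, \cite{MMR}).
\begin{itemize}
\item For a generic metric, the irreducible instantons form manifolds of dimension equal to their index, and if $b^+>0$ every reducible instanton is flat. An irreducible instanton is irreducible on every open set.
\item A sequence of instantons of bounded charge has a subsequence which converges, modulo gauge, on compact sets away from finitely many bubble points. Each bubble point takes at least one unit of charge, and $w_2$ is unchanged. This also holds while a neck is being stretched.
\item An instanton has a flat limit $\rho$ along the end. If two bundles with connections $A,A'$ are joined along a common limit $\rho$, the resulting bundle has charge $\kappa(A)+\kappa(A')$ and index $\ind A+\ind A'+\dim\operatorname{Stab}\rho$.
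\end{itemize}

The usual dimension count takes the following form. Suppose that $X=X_0\cup N$ is split along $S^3$ or $\RP$ into simply connected pieces, with $b^+(N)=0$ and $w_2|_{X_0}\ne0$. Suppose also that, for some constant $\delta$, the instantons on $X_0$ with this $w_2$ satisfy
\begin{equation}\label{delta}
\ind A_0=8(\kappa(A_0)+\delta)-3(1+b^+).
\end{equation}
Stretch the neck through a sequence of generic metrics which converge to generic cylindrical end metrics on the pieces. Let $z$ be a monomial supported in $X_0$, with representatives transverse to all the moduli spaces involved, and put
\[
Z=\M_\kappa\cap V(z),\qquad n=\dim Z.
\]
Choose a point of $Z$ for each metric and pass to a convergent subsequence. Let $A_0$ be the limit on $X_0$ and $k$ the number of bubble points there. Let $\kappa_N$ be the charge of the limit on $N$, including its bubbles. Then
\begin{equation}\label{count}
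8\kappa_N+4k\ \le\ 8(\kappa-\kappa(A_0))-4k\ \le\ n+8\delta .
\end{equation}
The first inequality says that $\kappa(A_0)+k+\kappa_N\le\kappa$. For the second, $A_0$ is not flat because $w_2\neq0$, so it is irreducible. It satisfies conditions of codimension at least $2\deg z-4k$, so $\ind A_0\ge2\deg z-4k$. Now use \eqref{delta} and $2\deg z+n=8\kappa-3(1+b^+)$.

Let $\A(\tau^\perp)$ denote the subalgebra generated by $x$ and the classes orthogonal to $\tau$.

\begin{thm}\label{odd}
Let $\tau\in H_2(X;\Z)$ be the class of an embedded sphere $\Sigma$ of square $-2$ with simply connected complement, and let $c\cdot\tau$ be odd. Then for all $z\in\A(\tau^\perp)$,
\[
D_c\bigl((\tau^2+x)\,z\bigr)=0,\qquad D_c\bigl(\tau(\tau^2+x)\,z\bigr)=0 .
\]
\end{thm}

\begin{proof}
Let $N$ be a tubular neighborhood of $\Sigma$ and $X_0$ its exterior, so that $\partial N=\RP$. We may suppose that $z$ is a monomial supported in $X_0$, and that the oriented manifold $Z$ has dimension $n=4$ for the first relation and $n=6$ for the second. Since $c\cdot\tau$ is odd, $w_2$ is nonzero on $N$, on $\RP$, and hence on $X_0$. The only possible flat limit is therefore the connection $\rho$ with holonomy $\operatorname{diag}(1,-1,-1)$, whose stabilizer has dimension $1$.

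\smallskip
\emph{Step 1: Instantons on $N$.}
Let $\lambda\to N$ be the line bundle of degree $1$ on $\Sigma$. Since $b^+(N)=0$ and $c_1(\lambda)^2=-\frac12$, the reducible instantons on $N$ correspond to the splittings $\R\oplus\lambda^m$, $m\ge0$, and have charge $m^2/8$. Let $A_\lambda$ be the one with $m=1$. We claim that it is the only instanton $A$ on $N$ with $w_2\ne0$ and $\kappa(A)<1$.

Join two copies of $N$ by an orientation-reversing isometry of $\RP$. The resulting closed manifold $W$ is simply connected and negative definite with $b_2=2$. Its form is thus diagonal, and $\tau=(\pm1,\pm1)$ in a diagonal basis. A class $w$ with $w\cdot\tau$ odd has exactly one odd coordinate, so $w^2\equiv-1\pmod4$. Since $p_1\equiv w^2\pmod 4$ for any integral lift $w$ of $w_2$, every bundle on $W$ with $w_2(\tau)\neq0$ has charge $\frac14$ modulo $1$.

Joining $A$ to $A_\lambda$ now shows that $\kappa(A)\equiv\frac18\pmod1$, so $\kappa(A)=\frac18$. Joining $A$ to itself gives
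\[
2\ind A+1=8\cdot\tfrac14-3,\qquad\text{that is,}\qquad \ind A=-1 .
\]
Hence $A$ is reducible, and $A=A_\lambda$.

\smallskip
\emph{Step 2: The dimension count.}
As $\ind A_\lambda+1=0$, joining an instanton on $X_0$ to $A_\lambda$ shows that \eqref{delta} holds with $\delta=\frac18$. So \eqref{count} gives $8\kappa_N\le n+1\le7$. By Step~1, every limit on $N$ is $A_\lambda$, without bubbles. Consequently, once the neck is long enough, \emph{all} the connections in $Z$ are as close as we please to $A_\lambda$, modulo gauge, on a fixed neighborhood of the compact set $N$. Fix such a metric.

\smallskip
\emph{Step 3: $Z$ is a cycle.}
Let $r$ be the restriction map from $Z$ to the space $\mathcal B_N$ of connections on $N$ modulo gauge. A sequence which diverges in $Z$ can bubble only away from $N$. If it loses $k\ge1$ units of charge, its limiting connection lies in a cut-down moduli space of dimension at most $n-8k+4k\le n-4$. Let $\bar Z$ be the closure of the graph of $r$ in $Z^+\times\mathcal B_N$, where $Z^+$ is the one-point compactification. Then $\bar Z$ is compact. The set $\bar Z\setminus Z$ is covered by the smooth images of those cut-down moduli spaces, so it has dimension at most $n-4$. In rational \v Cech cohomology we thus have $H^n_c(Z)\cong H^n(\bar Z)$, and integration over $Z$ defines a fundamental class $[\bar Z]$.

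Each point of $\bar Z$ is the restriction of an irreducible instanton on $X$. Hence $\E$ is defined over $\bar Z\times N$, and the sections which cut out $V(\tau)$ and $V(x)$, with supports taken in $N$, are defined over $\bar Z$. If $y$ is a monomial of degree $n/2$ in $\tau$ and $x$, then $V(y)$ misses $\bar Z\setminus Z$ by general position. Therefore
\begin{equation}\label{pair}
D_c(y\,z)=\#\bigl(Z\cap V(y)\bigr)=\langle\mu(y),[\bar Z]\rangle .
\end{equation}

\smallskip
\emph{Step 4: The class $\mu(\tau)^2+\mu(x)$ vanishes on $\bar Z$.}
By the slice theorem on $\Sigma$, a neighborhood of the gauge orbit of $A_\lambda|_\Sigma$ retracts equivariantly onto that orbit. The stabilizer of $A_\lambda|_\Sigma$ is the circle which rotates $\lambda$. So every connection in the neighborhood determines, continuously and equivariantly, a splitting of the bundle over $\Sigma$ into $\R$ and a line bundle of degree $1$. By Step~2 we may assume that this applies to all points of $\bar Z$. Thus
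\[
\E|_{\bar Z\times\Sigma}=\R\oplus\mathbb L,\qquad c_1(\mathbb L)=v+h,
\]
where $v\in H^2(\bar Z)$ and $h$ is the generator of $H^2(\Sigma)$. Then $p_1(\E)=v^2+2vh$, which gives
\[
\mu(\tau)=-\tfrac12v,\qquad \mu(x)=-\tfrac14v^2 .
\]
Hence $\mu(\tau)^2+\mu(x)=0$, and both relations follow from \eqref{pair}.
\end{proof}

We shall also need initial conditions. They predate \cite{FS}, where they are quoted as standard, and neither they nor the following argument are new (see \cite{Dpoly}, \cite[\S9.3]{DK}, \cite{FM}).

\begin{lem}\label{low}
For $c\in H_2(X;\Z)$ and $z\in\A(X)$:
\begin{enumerate}
\item $\hat D_c(e^kz)=0$ for $k$ odd, and $\hat D_{c+e}(e^kz)=0$ for $k$ even;
\item $\hat D_c(z)=D_c(z)$;
\item $\hat D_c(e^4z)=-2D_c(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Complex conjugation on $\CPb$ gives a diffeomorphism of $\hat X$ which fixes $H_2(X)$ and sends $e$ to $-e$. Since $\hat D_{c-e}=-\hat D_{c+e}$, this proves (1).

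For (2) and (3) we may assume that $c\not\equiv0\pmod2$, by blowing up once more and using \eqref{basic}. We may also assume that $z$ is a monomial which cuts a moduli space of $X$ down to finitely many points $A_i$, with signs $\varepsilon_i$; in other degrees both sides vanish. Stretch the connected sum neck of $\hat X$. Then \eqref{count} applies, with $N$ the punctured $\CPb$ and $\delta=0$.

Let $A'$ be the reducible instanton on $\R\oplus L\to\CPb$, where $c_1(L)$ is dual to $me$ and $m=0$ or $2$. Let $\Gamma$ be its stabilizer. For a generic metric $H^2_{A'}=0$, and the gluing theorem \cite[\S\S7.2--7.3]{DK} says that, for a long neck, the part of $Z$ near the pair $(A_i,A')$ is
\[
U_i=SO(3)\times_\Gamma(\text{a ball in }H^1_{A'}).
\]
Over $N$ its members approach the instantons parametrized by the ball. For $m=0$, $U_i$ is a point. For $m=2$, $\Gamma=S^1$ acts with weight one on $L$ and on $H^1_{A'}=\C^3$, so $U_i$ is the disk bundle of $T^{\oplus3}$, where $T$ is the tangent line bundle of $S^2=SO(3)/S^1$.

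In both cases, the orientation of $U_i$ for the lift $c+me$ is $\varepsilon_i$ times its complex orientation. Indeed, the orientation for a lift $c$ is defined at a reducible connection on $\R\oplus L_c$, with $c_1(L_c)$ dual to $c$, by the homology orientation and the complex structure of $L_c$. It is carried to other charges by adding instantons \cite{Dor}. By excision, attaching $A'$ commutes with adding instantons on $X$. It turns $L_c$ into $L_{c+me}$ and adds to the index the complex vector space tangent to $U_i$.

In (2) we have $n=0$. By \eqref{count}, every limit consists of some $A_i$ and the trivial connection, with no loss of charge. So $Z$ is the union of the points $U_i$, which proves (2).

In (3) we have $n=8$. Choose three representatives $V_1,V_2,V_3$ of $\mu(e)$, supported in $N$ and avoiding a neighborhood of the trivial connection \cite[\S9.2]{DK}. The invariant is the value of $\mu(e)$ on the closed surface $F=Z\cap V_1\cap V_2\cap V_3$. Consider a limit of points of $F$. By \eqref{count}, $\kappa_N\le1$. The limiting connection on $N$ is not trivial, since a single bubble cannot meet all three supports. So it has charge $1$, and by \eqref{count} the limit on $X$ is some $A_i$, with no loss of charge. The irreducible instantons of charge $1$ on $\CPb$ form a $5$-manifold, which misses $V_1\cap V_2\cap V_3$. Hence the limit on $N$ is $A'$ with $m=2$, and for a long neck $F$ lies in the interior of $\bigcup U_i$.

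Over $U_i\times N$ the universal bundle is $\R\oplus(T\boxtimes L)$. As $\langle c_1(L),e\rangle=-2$, we get $\mu(e)=c_1(T)$, so each $V_j$ is cut out by a section of $T$. On $\partial U_i$ the three sections approach an $S^1$-equivariant map $S^5\to\C^3\setminus0$. Such a map has degree one, because the induced self-map of $\mathbf{CP}^2$ preserves the Hopf bundle. Thus $F\cap U_i$ is homologous to $\varepsilon_i$ times the zero section, on which $c_1(T)$ has the value $2$. So $\hat D_{c+2e}(e^4z)=2D_c(z)$, and (3) follows from $\hat D_{c+2e}=-\hat D_c$.
\end{proof}

\section{The blowup equations}

Fix $X$ and $c$. We record the invariants of all iterated blowups of $X$ in one ring. Let $P$ be the polynomial ring over $\A(X)$ in variables $\beta_k,\gamma_k$ $(k\ge0)$, and define a linear map $\Phi:P\to\R$ by
\[
\Phi(z\,\gamma_{k_1}\cdots\gamma_{k_l}\,\beta_{k_{l+1}}\cdots\beta_{k_m})
=D_{X\#m\CPb,\;c+e_1+\dots+e_l}\bigl(z\,e_1^{k_1}\cdots e_m^{k_m}\bigr).
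\]
This is well defined, since the exceptional classes can be permuted by diffeomorphisms which fix $H_2(X)$. The elements $p$ with $\Phi(pP)=0$ form an ideal. Let $\Lambda$ be the quotient ring, and in $\Lambda[[t]]$ put
\[
\beta=\sum_{k\ge0}\beta_k\frac{t^k}{k!},\qquad
\gamma=\sum_{k\ge0}\gamma_k\frac{t^k}{k!}.
\]
Lemma~\ref{low} and \eqref{basic} apply to every iterated blowup of $X$, so they give identities in $\Lambda$. Namely, $\beta$ is even, $\gamma$ is odd, and
\begin{equation}\label{init}
\beta_0=\gamma_1=1,\qquad\beta_4=-2 .
\end{equation}

\begin{prop}\label{DE}
The series $\beta$ and $q=\gamma/\beta$ satisfy
\begin{equation}\label{ivp}
q''=2q^3-xq,\qquad(\log\beta)''=-q^2,
\end{equation}
with $q(0)=0$, $q'(0)=1$, $\beta(0)=1$ and $\beta'(0)=0$.
\end{prop}

\begin{proof}
The initial conditions follow from \eqref{init} and parity. Let $Y$ be any iterated blowup of $X$, with $c'\in H_2(Y;\Z)$ and $z\in\A(Y)$. Blow up $Y$ twice, with new exceptional classes $e_1,e_2$. Tubing the exceptional spheres together represents $\tau=e_1-e_2$ by a sphere of square $-2$. Its complement is simply connected, because another sphere in the class $e_1$ meets it transversely once. Moreover $(c'+e_1)\cdot\tau$ is odd and $(e_1+e_2)\cdot\tau=0$.

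Apply Theorem~\ref{odd} to $D_{c'+e_1}$ and the coefficients of $\exp(te_1+te_2)\,z$. Under $\Phi$, the expression $e_1^ie_2^j\exp(te_1+te_2)$ corresponds to $\gamma^{(i)}\beta^{(j)}$. Since $Y$, $c'$ and $z$ are arbitrary, we obtain in $\Lambda[[t]]$
\begin{align*}
\gamma''\beta-2\gamma'\beta'+\gamma\beta''+x\,\gamma\beta&=0,\\
\gamma'''\beta-3\gamma''\beta'+3\gamma'\beta''-\gamma\beta'''
 +x\,(\gamma'\beta-\gamma\beta')&=0 .
\end{align*}
Substitute $\gamma=q\beta$, divide by $\beta^2$, and write $u=(\log\beta)''$. The equations become
\begin{equation}\label{qu}
q''+(2u+x)\,q=0,\qquad q'''+(6u+x)\,q'=0 .
\end{equation}
Subtracting the second from the derivative of the first leaves $u'q=2uq'$. As $q=t+\cdots$ is invertible as a Laurent series, $u/q^2$ is a constant in $\Lambda$. In particular $\beta_2=u(0)=0$, and then
\[
u=\tfrac12\beta_4t^2+\cdots=-t^2+\cdots.
\]
So the constant is $-1$ and $u=-q^2$. The first equation of \eqref{qu} now reads $q''=2q^3-xq$.
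\end{proof}

\section{The blowup formula}

\begin{thm}[Fintushel--Stern]\label{main}
Let $B$ and $S$ be the series \eqref{BS}. For all $c\in H_2(X;\Z)$ and $z\in\A(X)$,
\[
\hat D_c(\exp(te)\,z)=D_c(B(x,t)\,z),\qquad
\hat D_{c+e}(\exp(te)\,z)=D_c(S(x,t)\,z).
\]
\end{thm}

\begin{proof}
The initial value problem of Proposition~\ref{DE} determines each Taylor coefficient from the earlier ones, so it has exactly one solution over any $\Q[x]$-algebra. Let $(Q,B)$ be the solution over $\Q[x]$ itself, and put $S=QB$. Then $\beta$ and $\gamma$ are the images of $B$ and $S$ in $\Lambda[[t]]$. Multiplying by $z$ and applying $\Phi$ gives the two formulas for these series, which are independent of $X$ and $c$.

It remains to identify them with \eqref{BS}. For this we may let $x$ be a complex number with $g_2^3-27g_3^2=16(x^2-4)\ne0$. The series then converge near $t=0$. Multiplying $Q''=2Q^3-xQ$ by $2Q'$ and integrating gives
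\[
(Q')^2=1-xQ^2+Q^4 .
\]
Hence $y=Q^{-2}-x/3$ satisfies
\[
(y')^2=4\Bigl(y+\frac x3\Bigr)^3-4x\Bigl(y+\frac x3\Bigr)^2+4\Bigl(y+\frac x3\Bigr)
=4y^3-g_2y-g_3,
\]
with $g_2,g_3$ as in \eqref{g}. The nonconstant solutions of this equation are the translates of $\wp$, and $y$ has a pole at $0$, so $y=\wp$. Next,
\[
(\log S)''=\frac{QQ''-(Q')^2}{Q^2}-Q^2=-\frac1{Q^2}=-\wp-\frac x3 .
\]
Since $(\log\sigma)''=-\wp$, and both $S$ and $\sigma$ are $t+O(t^3)$, we get $S=e^{-t^2x/6}\sigma$. Finally,
\[
B=S/Q=e^{-t^2x/6}\,\sigma\sqrt{\wp+x/3}=e^{-t^2x/6}\,\sigma_3 .\qedhere
\]
\end{proof}

The first terms can be read off from \eqref{ivp}:
\begin{align*}
B&=1-2\,\frac{t^4}{4!}+8x\,\frac{t^6}{6!}-(32x^2+4)\,\frac{t^8}{8!}+\cdots,\\
S&=t-x\,\frac{t^3}{3!}+(x^2+2)\,\frac{t^5}{5!}+\cdots .
\end{align*}
In particular the identities $\hat D_c(e^2z)=0$ and $\hat D_{c+e}(e^3z)=-D_c(xz)$, which are inputs in \cite{FS}, are consequences here.

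\section{The formula for manifolds of simple type}

Suppose that $D_c(x^2z)=4D_c(z)$ for all $z\in\A(X)$. Following Kronheimer and Mrowka \cite{KM}, form the Donaldson series $\D_c(\alpha)=D_c\bigl((1+\frac x2)\exp\alpha\bigr)$. Their special case of the blowup formula follows without any degeneration of elliptic functions.

\begin{cor}
Under this hypothesis, for all $\alpha\in H_2(X;\R)$,
\begin{align*}
\hat\D_c(\alpha+te)&=\D_c(\alpha)\,e^{-t^2/2}\cosh t,\\
\hat\D_{c+e}(\alpha+te)&=\D_c(\alpha)\,e^{-t^2/2}\sinh t .
\end{align*}
\end{cor}

\begin{proof}
The functional $z\mapsto D_c((1+\frac x2)z)$ vanishes on multiples of $x-2$, so we may put $x=2$ in $B$ and $S$. The solution of \eqref{ivp} is then $Q=\tanh t$, $B=e^{-t^2/2}\cosh t$.
\end{proof}

\end{document}
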